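\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Super-Penrose process with bounded charges: exact threshold and
maximal yield for nonextremal black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the known super-Penrose processes (SPP) near charged black holes, the
energy of the escaping particle grows without bound only together with its
charge. We show that a cascade of collisions removes this restriction. With a
fixed initial state and no external walls, one positron or one photon can
reach infinity with arbitrarily large energy. For a nonextremal
Reissner-Nordstr\"{o}m black hole and test particles with $|q|/m\leq 1/\mu $,
$0<\mu <1$, the SPP with bounded charges exists if and only if
$Q/r_{+}>\mu (2+w)/(2+w-w^{2})$, where $w=\sqrt{1-\mu ^{2}}$. This threshold
lies strictly above that of superradiance, by the factor $3/2$ for small $\mu$.
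We also find the exact maximal yield per unit charge and a sharp
strengthening of the area law for such processes. The same cascade works on
the axis of a magnetized Kerr black hole of any nonzero spin, if the field is
strong enough.
\end{abstract}

\maketitle

\section{Introduction}

Collisions near a black hole can have unbounded energy in the center of mass
frame \cite{ban}. It is much harder to obtain unbounded energy $E$ at
infinity, which is called the super-Penrose process (SPP). Charged black holes
are suitable for this, since they admit states of negative energy \cite{den}.
The SPP was found for the extremal Reissner-Nordstr\"{o}m (RN) black hole in
\cite{rn,nem}, and was extended to include rotation \cite{hej} and a
cosmological constant \cite{full}. Zaslavskii \cite{src} showed that it occurs
for nonextremal static black holes as well.

These scenarios share one limitation. In a reaction $1+2\rightarrow 3+4$,
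particle 4 has $E_{4}\geq -|q_{4}|\varphi _{+}$, where $\varphi _{+}=Q/r_{+}$
is the potential of the RN horizon. Hence
\begin{equation}
E_{3}\leq E_{1}+E_{2}+|q_{4}|\varphi _{+},  \label{one}
\end{equation}
and unbounded energy requires unbounded charges. In \cite{src} one has
$E_{3}\approx q_{3}\varphi _{+}$ and $m_{3}<m_{1}$, so $q_{3}/m_{3}$ diverges
too. As noted there, the gain is then limited by the largest available nuclear
charge. In repeated decays inside a reflecting wall or in anti-de Sitter space
\cite{kok,bomb,ads,rec}, the surviving fragment also gains energy by gaining
charge. Self-gravitating shells can extract almost half of the mass of an
extremal black hole \cite{nak}, but in that example the specific charge of the
escaping shell again diverges.

We ask whether the SPP is possible with a fixed set of particles. Let all
particles obey
\begin{equation}
\mu |q|\leq m  \label{adm}
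\end{equation}
with a given $\mu >0$. We call the particles with charges $\pm e$ and mass
$m_{e}=\mu e$ positrons and electrons. In view of (\ref{one}), we must allow
many collisions. By the \emph{SPP with bounded charges} we mean a sequence of
cascades in which the energy of one escaping particle tends to infinity, while
the incoming particles and their energies are fixed and all charges have a
common bound.

Our main result is the following. \emph{For the RN black hole with $0<Q<M$,
the SPP with bounded charges exists if and only if $\mu <1$ and}
\begin{equation}
\frac{Q}{r_{+}}>\mu \,\frac{2+w}{2+w-w^{2}},\qquad w=\sqrt{1-\mu ^{2}}.
\label{main}
\end{equation}
\emph{In this case electrons, positrons and photons suffice. For long
cascades, the supremum of the energy of the escaping particle per unit of
negative charge left behind is $\varphi _{\ast }-\mu $, where}
\begin{equation}
\varphi _{\ast }=\frac{M-\nu \sqrt{M^{2}-Q^{2}}}{Q},\qquad
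\nu =\frac{1+\mu ^{2}}{\sqrt{1-\mu ^{2}}}.  \label{star}
\end{equation}
The upper bounds hold for any number of reactions and any angular momenta.

From the area law \cite{cr} or from superradiance \cite{bek} one would expect
the threshold $\varphi _{+}>\mu $ and the yield $\varphi _{+}-\mu $. Neither
is attained for a nonextremal black hole.

The closest work in method is that of Chen, Wang and Shao \cite{chen}. They
proved that networks of collisions of neutral particles can extract energy
from the Kerr black hole if and only if $a>M/\sqrt{2}$. Their tool is a
nonnegative quantity that is additive in collisions and does not grow between
them. Section \ref{sec:bound} follows this strategy, with a different quantity
adapted to the Lorentz force. In our problem we also determine the optimum
above the threshold, whose Kerr counterpart is left open in \cite{chen}. We
put $G=c=1$ and work in the test particle approximation.

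\section{Basic formulas}

We take the metric
\begin{equation}
ds^{2}=-N^{2}dt^{2}+N^{-2}dr^{2}+r^{2}(d\theta ^{2}+\sin ^{2}\theta \,d\phi
^{2})  \label{met}
\end{equation}
and an electric potential $\varphi (r)$. Both $N^{2}$ and $\varphi $ are
smooth, and $N(r_{+})=0$. For $r>r_{+}$ we assume $N^{\prime }>0$ and
$\varphi ^{\prime }<0$, with $N\rightarrow 1$ and $\varphi \rightarrow 0$ at
infinity.

Let a dot denote the derivative with respect to the parameter for which
$p^{\alpha }=\dot{x}^{\alpha }$, so that photons are included. For a particle
with energy $E$ and total angular momentum $L$,
\begin{equation}
\dot{t}=\frac{X}{N^{2}},\qquad \dot{r}=P,\qquad X=E-q\varphi >0,\qquad
X^{2}-P^{2}=N^{2}(m^{2}+\ell ^{2}),  \label{shell}
\end{equation}
where $\ell =L/r$ and $P$ can have either sign. The equations of motion are
\begin{equation}
\dot{X}=-q\varphi ^{\prime }P,\qquad \dot{P}=-q\varphi ^{\prime
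}X-NN^{\prime }(m^{2}+\ell ^{2})+\frac{N^{2}\ell ^{2}}{r}.  \label{eom}
\end{equation}

A cascade starts with finitely many particles coming from infinity and
contains finitely many pointlike reactions outside the horizon. Each reaction
conserves charge and four-momentum, hence the sums of $q$, $X$ and $P$.
Between reactions particles obey (\ref{eom}). World lines may cross without a
reaction.

We introduce
\begin{equation}
V=\varphi +\mu N,\qquad W=\varphi -\mu N.
\end{equation}
A positron at rest has $E=eV(r)$, and an electron at rest has $E=-eW(r)$.
Since $W^{\prime }<0$, an electron is always attracted. We assume that there
is a radius $r_{h}>r_{+}$ such that
\begin{equation}
V^{\prime }>0\text{ for }r<r_{h},\qquad V^{\prime }<0\text{ for }r>r_{h}.
\label{hov}
\end{equation}
Thus a positron can hover at $r_{h}$ in unstable equilibrium (for the RN
metric such equilibria were studied in \cite{bon}). Also, $V>\mu $ for
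$r\geq r_{h}$. We define
\begin{equation}
\varphi _{\ast }=W(r_{h}),\qquad \Delta =\varphi _{\ast }-\mu .
\label{def}
\end{equation}
In Sec. \ref{sec:rn} we check (\ref{hov}) for the RN metric and show that
(\ref{def}) gives (\ref{star}).

For radial motion it is convenient to use
\begin{equation}
u=\frac{X+P}{2},\qquad v=\frac{X-P}{2},\qquad uv=\frac{m^{2}N^{2}}{4}.
\label{uv}
\end{equation}
A photon of energy $\omega $ has $(u,v)=(\omega ,0)$ if it is outgoing and
$(0,\omega )$ if it is ingoing.

\section{Restrictions on arbitrary cascades}
\label{sec:bound}

We define $\beta (r)\geq 0$ for $r\leq r_{h}$ by
\begin{equation}
\mu N\cosh \beta =\varphi -\varphi _{\ast }.  \label{beta}
\end{equation}
As $W$ decreases, $\beta >0$ for $r<r_{h}$, and $\beta (r_{h})=0$. This is the
rapidity of an electron dropped from rest at $r_{h}$. To every particle we
assign
\begin{equation}
H=\begin{cases}
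X\cosh \beta +P\sinh \beta +\mu qN, & r<r_{h}, \\
E-q\varphi _{\ast }, & r\geq r_{h}.
\end{cases}
\label{H}
\end{equation}
The two expressions agree at $r_{h}$. Both are linear in $X$, $P$, $q$, so the
sum of $H$ is conserved in each reaction. We will show that \emph{$H$ does not
increase between reactions}, provided
\begin{equation}
rN^{\prime }\geq 2N\quad \text{for }r_{+}<r<r_{h}.  \label{ang}
\end{equation}

Let $r<r_{h}$. We write $C=\cosh \beta $, $S=\sinh \beta $,
$g=-\varphi ^{\prime }/\mu $, $z=\mu q$ and
\begin{equation}
\varepsilon =\frac{XC+PS}{N},\qquad k=\frac{XS+PC}{N},\qquad
h=\varepsilon +z=\frac{H}{N}.
\end{equation}
Then $\varepsilon =\sqrt{m^{2}+k^{2}+\ell ^{2}}$ and $P=N(kC-\varepsilon S)$.
Differentiation of (\ref{beta}) gives $NS\beta ^{\prime }=-(g+N^{\prime }C)$.
From (\ref{eom}),
\begin{equation}
\frac{\dot{H}}{N}=gzk-SN^{\prime }(\varepsilon ^{2}-k^{2})
+\frac{SN\ell ^{2}}{r}
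+\left[ zN^{\prime }-\frac{(g+N^{\prime }C)k}{S}\right] (kC-\varepsilon S).
\end{equation}
Collecting terms, we have
\begin{equation}
\frac{\dot{H}}{N}=(g+N^{\prime }C)\left( kh-\frac{C}{S}k^{2}\right)
-SN^{\prime }(\varepsilon h-k^{2})+\frac{SN\ell ^{2}}{r}.
\end{equation}
Now we substitute $2\varepsilon h=h^{2}+k^{2}+\ell ^{2}+m^{2}-z^{2}$ and
complete the square in $h$. Using $C^{2}-S^{2}=1$, we obtain
\begin{align}
-\frac{2\dot{H}}{N}={}&\frac{\left[ SN^{\prime }h-(g+N^{\prime }C)k\right]
^{2}}{SN^{\prime }}+\frac{N^{\prime 2}-g^{2}}{SN^{\prime }}\,k^{2}  \notag \\
&+SN^{\prime }(m^{2}-\mu ^{2}q^{2})
+S\left( N^{\prime }-\frac{2N}{r}\right) \ell ^{2}.  \label{id}
\end{align}
The first term is nonnegative. So is the second, since (\ref{hov}) means
$N^{\prime }>g>0$. The last two are nonnegative by (\ref{adm}) and
(\ref{ang}). Thus $\dot{H}\leq 0$ for $r<r_{h}$. At all points of a world line
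with $r\geq r_{h}$, the quantity $H$ equals one and the same constant of
motion. By continuity, $H$ is nonincreasing on the whole world line.

We also need a lower bound on $H$. For $r<r_{h}$ we have
$H\geq N(m-\mu |q|)\geq 0$. For $r\geq r_{h}$ we use $X\geq \mu |q|N$. If
$q\leq 0$, this gives $H\geq |q|(\varphi _{\ast }-W)\geq 0$. If $q>0$, it
gives $H\geq q(V-\varphi _{\ast })\geq -q\Delta $. Therefore, everywhere
\begin{equation}
H\geq -\max (\Delta ,0)\,\max (q,0).  \label{low}
\end{equation}

Let us divide the final particles into those that escape (``out'') and the
rest, which are absorbed or stay at finite distances. Summation over the
cascade gives
\begin{equation}
\sum_{\text{out}}(E-q\varphi _{\ast })+\sum_{\text{rest}}H\leq
\sum_{\text{in}}(E-q\varphi _{\ast }).  \label{sum}
\end{equation}
In the second sum, $H$ may be taken at any point after the last reaction of
the particle.

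If $\Delta \leq 0$, that sum is nonnegative, so
\begin{equation}
\sum_{\text{out}}(E-q\varphi _{\ast })\leq
\sum_{\text{in}}(E-q\varphi _{\ast }).  \label{below}
\end{equation}
If $\Delta >0$, we add to (\ref{sum}) the law of charge conservation
multiplied by $\Delta $. By (\ref{low}), $H+q\Delta \geq \Delta \min (q,0)$.
Hence
\begin{equation}
\sum_{\text{out}}(E-\mu q)\leq \sum_{\text{in}}(E-\mu q)+q_{-}\Delta ,
\label{above}
\end{equation}
where $q_{-}$ is the sum of $|q|$ over the negative final particles that do
not escape. At infinity $E\geq m\geq \mu |q|$, so every term on the left is
nonnegative. Thus, for a fixed initial state and bounded charges, any escaping
particle has
\begin{equation}
E\leq q_{-}\Delta +\text{const}.  \label{yield}
\end{equation}

\section{Scenario of collisions}
\label{sec:cycle}

Let $\Delta >0$. We construct a periodic process that feeds itself and emits,
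in each period, a photon with energy as close to $e\Delta $ as desired. All
particles move along one radial line, and (\ref{ang}) is not used. The bound
shows what to aim at: $H$ vanishes for an electron dropped from rest at
$r_{h}$, so electrons should be created at rest near this radius.

By a bunch we mean several identical particles with a common world line. A
bunch can equally be regarded as one body with $m=\mu |q|$. In that reading,
each reaction of the cycle is a collision of two bodies. Reactions occur at
two radii, $r_{c}$ and $R$, with $r_{h}<r_{c}<R$.

\emph{Inner reaction.} At $r_{c}$, an outgoing bunch of $K$ positrons, which
we call a piston, meets an ingoing photon of energy $\omega _{0}$. With
$N_{c}=N(r_{c})$, we choose for the whole piston and for the photon
\begin{equation}
(u,v)=\frac{m_{e}N_{c}}{2}\left( K+2,\ \frac{K^{2}}{K+2}\right) ,\qquad
\omega _{0}=2m_{e}N_{c}\frac{K+1}{K+2}.
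\end{equation}
The totals are $u=v=(K+2)m_{e}N_{c}/2$. So the products can be $K+1$ positrons
and one electron, all at rest. For $K=1$ this is triplet production at
threshold. The electron falls into the black hole, and the $K+1$ positrons
move outward since $r_{c}>r_{h}$.

Each positron of the piston has the energy
\begin{equation}
E_{p}=e\left[ \varphi (r_{c})+\mu \gamma _{K}N_{c}\right] ,\qquad
\gamma _{K}=1+\frac{2}{K(K+2)},
\end{equation}
and the energy balance reads
\begin{equation}
KE_{p}+\omega _{0}=(K+1)eV(r_{c})-eW(r_{c}).  \label{bal}
\end{equation}

We take $K$ so large that $\mu \gamma _{K}<V(r_{h})$. The function
$\varphi +\mu \gamma _{K}N$ exceeds $V(r_{h})$ at $r_{h}$ and is below it at
infinity. Let $r_{K}>r_{h}$ be the largest radius where it equals $V(r_{h})$.
Since $V(r_{K})\geq V(r_{h})-\mu (\gamma _{K}-1)$, we have
$r_{K}\rightarrow r_{h}$ as $K\rightarrow \infty $. For $r_{c}>r_{K}$,
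\begin{equation}
m_{e}<eV(r_{c})<E_{p}<eV(r_{h}).  \label{Ep}
\end{equation}
Thus a piston sent inward with this energy passes $r_{c}$, turns at the radius
$r_{b}\in (r_{h},r_{c})$ where $eV(r_{b})=E_{p}$, and comes back to $r_{c}$ in
the required state.

\emph{Timing.} We fix $R>r_{K}$ and let $r_{c}\in (r_{K},R)$. Three intervals
of the time $t$ are relevant: $t_{p}$ for the piston to go
$R\rightarrow r_{b}\rightarrow r_{c}$, $t_{\gamma }$ for the photon to go
$R\rightarrow r_{c}$, and $t_{r}$ for the $K+1$ positrons to return
$r_{c}\rightarrow R$. They are continuous in $r_{c}$, because solutions of
(\ref{eom}) depend continuously on initial data and a positron released at
rest from $r_{b}$ or $r_{c}$ crosses each larger radius with nonzero velocity.

When $r_{c}\rightarrow r_{K}$, the times $t_{\gamma }$ and $t_{r}$ have finite
positive limits. Meanwhile $r_{b}$ tends to the equilibrium point $r_{h}$, so
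$t_{p}\rightarrow \infty $. Hence there are values of $r_{c}$, arbitrarily
close to $r_{K}$, for which
\begin{equation}
t_{p}-t_{\gamma }=jT,\qquad T\equiv t_{\gamma }+t_{r},  \label{time}
\end{equation}
with a positive integer $j$. We choose one of them.

Suppose that piston number $n$ and photon number $n$ leave $R$ at $t=nT$. By
(\ref{time}), photon $n$ meets piston $n-j$ at $r_{c}$. The resulting $K+1$
positrons reach $R$ at $t=(n+1)T$.

\emph{Mirror.} Something must turn the positrons back at $R$. For this we use
a bunch of $J$ electrons, which we call the mirror. It is thrown outward from
$R$ and falls back freely.

An electron that leaves $R$ with $P=p>0$ has a turning point if and only if
$E<m_{e}$, that is,
\begin{equation}
p<p_{R}\equiv \sqrt{\left[ m_{e}+e\varphi (R)\right] ^{2}-m_{e}^{2}N^{2}(R)}.
\label{pR}
\end{equation}
Its time of return is continuous in $p$. It tends to zero as $p\rightarrow 0$,
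since $W^{\prime }(R)\neq 0$. It tends to infinity as $p\rightarrow p_{R}$,
since the turning point recedes to infinity. We choose $p$ so that this time
equals $T$. This choice does not depend on $J$. Note that
$p_{R}\rightarrow 0$ as $R\rightarrow \infty $.

\emph{Outer reaction.} At $r=R$, $t=nT$, the returning $K+1$ positrons, with
total momentum $P_{r}>0$, meet the falling mirror, whose momentum is $-Jp$. We
take the following products:

(i) the mirror, with momentum $+Jp$;

(ii) a new ingoing piston, with energy $KE_{p}$ and momentum $-P_{p}<0$;

(iii) a new ingoing photon $\omega _{0}$;

(iv) one positron at rest;

(v) an outgoing photon $\omega _{1}$ and an ingoing photon $\omega _{2}$. The
latter is lost in the black hole, and is absent if $\omega _{2}=0$.

Charge is conserved. By (\ref{bal}), conservation of energy reduces to
\begin{equation}
\omega _{1}+\omega _{2}=\Gamma ,\qquad \Gamma \equiv e\left[
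W(r_{c})-V(R)\right] .  \label{en}
\end{equation}
Conservation of momentum,
$P_{r}-Jp=Jp-P_{p}-\omega _{0}+\omega _{1}-\omega _{2}$, then becomes
\begin{equation}
2Jp=D-\Gamma +2\omega _{2},\qquad D\equiv P_{r}+P_{p}+\omega _{0}.
\label{mom}
\end{equation}
For radial motion $|P|\geq X-mN$, whence
\begin{equation}
D>P_{r}\geq (K+1)e\left[ V(r_{c})-V(R)\right] >\Gamma .  \label{D}
\end{equation}
Let $J$ be the least integer with $2Jp\geq D-\Gamma $. Then $J\geq 1$, and
(\ref{mom}) gives $0\leq \omega _{2}<p$. From (\ref{en}) and (\ref{pR}),
\begin{equation}
\Gamma -p_{R}<\omega _{1}\leq \Gamma .
\end{equation}

We choose first $K$ large, then $R$ large, and then $r_{c}$ close to $r_{K}$
subject to (\ref{time}). In this limit $W(r_{c})\rightarrow \varphi _{\ast }$,
$V(R)\rightarrow \mu $ and $p_{R}\rightarrow 0$. Thus, for any
$\delta \in (0,\Delta )$, there are finite values of the parameters for which
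\begin{equation}
\omega _{1}>e(\Delta -\delta )>0.  \label{w1}
\end{equation}
We fix these values. All conservation laws and meeting conditions hold
exactly, and products (i)--(iii) are just those that the cycle needs. It can
therefore be repeated any number of times with the same parameters.

\section{Initial state and escaping particle}
\label{sec:init}

The cycle can be started with finitely many particles from infinity. Since
$E_{p}>m_{e}$ and $V$ decreases for $r>r_{h}$, the pistons with
$n=-j,\ldots ,0$ can come from infinity and pass $R$ at $t=nT$. Photon number
0 comes from infinity as well.

It remains to launch the mirror at $t=0$. We send in $J^{\prime }$ positrons
with energy $eV(R)$ each, which stop at $R$ at $t=0$. There they meet
$J^{\prime }+J$ electrons falling from rest at infinity. The positrons alone
supply $u=v=J^{\prime }m_{e}N(R)/2$. For large $J^{\prime }$ this exceeds both
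components of the required outgoing mirror. So the products can be the mirror
and two photons that carry the excess of $u$ and $v$. Nothing more is supplied
from outside during the cycles.

Next we gather the output in one particle. The positron (iv) of the outer
reaction $n=1$ moves outward from $R$. We let the photons $\omega _{1}$ of
reactions $n=2,3,\ldots $ scatter on it backward, one after another. Each
photon does overtake it, because between scatterings its local velocity obeys
$(P/X)^{2}\leq 1-m_{e}^{2}N^{2}(R)/E^{2}<1$.

According to (\ref{uv}), such a Compton scattering acts on the positron as
\begin{equation}
(u,v)\rightarrow \left( u+\omega _{1},\ \frac{uv}{u+\omega _{1}}\right) ,
\end{equation}
and the decrease of $v$ is carried by the reflected photon. The positron
remains outgoing and gains the energy
\begin{equation}
\omega _{1}\left( 1-\frac{v}{u+\omega _{1}}\right) .  \label{gain}
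\end{equation}
As $v\leq u$, we have $v\leq m_{e}/2$ and
$v/(u+\omega _{1})\leq m_{e}/(m_{e}+2\omega _{1})<1$. So the gain is bounded
below by a positive constant, and the energy $E_{n}$ after $n$ cycles tends to
infinity. Then $u\geq [E_{n}-e\varphi (R)]/2\rightarrow \infty $, and
(\ref{gain}) tends to $\omega _{1}$. If the reactions stop after $n$ cycles
and the corresponding scatterings, the positron escapes, and
$q_{-}=ne+\text{const}$. We obtain
\begin{equation}
E_{n}\rightarrow \infty ,\qquad \lim_{n\rightarrow \infty }\frac{E_{n}}{q_{-}}
=\frac{\omega _{1}}{e}>\Delta -\delta .  \label{spp}
\end{equation}
This is the SPP with bounded charges. It also shows that the coefficient
$\Delta $ in (\ref{yield}) cannot be lowered.

The final particle can be made neutral. Let the accelerated positron
annihilate with one more electron falling from rest at infinity. The outgoing
photon then has energy at least $u\geq E_{n}-e\varphi (R)-m_{e}/2$.

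If heavy neutral particles are allowed, the pair can merge instead. The total
$v$ is bounded and is not less than $m_{e}/2$, while the total $u$ grows like
$n$. The mass $2\sqrt{uv}/N$ then grows like $\sqrt{n}$ and the energy like
$n$, so the outgoing product escapes for large $n$. Thus the bound on the
escaping mass in the scenario of \cite{src} is absent here.

\section{Threshold for the Reissner-Nordstr\"{o}m black hole}
\label{sec:rn}

For the RN metric, $\varphi =Q/r$ and $N^{2}=(M/Q-\varphi )^{2}-s^{2}$, where
$s=\sqrt{M^{2}-Q^{2}}/Q>0$. Outside the horizon we can write
\begin{equation}
\varphi =\frac{M}{Q}-s\cosh \chi ,\qquad N=s\sinh \chi .
\end{equation}
Here $\tanh \chi $ increases from $0$ on the horizon to $Q/M$ at infinity.
Since $dV/d\chi =s(\mu \cosh \chi -\sinh \chi )$, condition (\ref{hov}) holds
for $\mu <Q/M$, with $\tanh \chi =\mu $ at $r_{h}$. Substitution into $W$
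gives (\ref{star}).

Let us check (\ref{ang}). For $r<r_{h}$ we have $V^{\prime }>0$ and
$W>\varphi _{\ast }$, so
\begin{equation}
\mu rN^{\prime }>-r\varphi ^{\prime }=\varphi >\varphi _{\ast }+\mu N.
\label{chk}
\end{equation}
Hence (\ref{ang}) holds whenever $\varphi _{\ast }\geq \mu N(r_{h})$, and in
particular whenever $\Delta \geq 0$.

Now regard $\Delta =\varphi _{\ast }-\mu $ as the function of $\mu \in [0,1)$
given by (\ref{star}). It is strictly decreasing. It equals $\varphi _{+}>0$
at $\mu =0$ and $-2Q/M$ at $\mu =Q/M$. So it has a single zero
$\mu _{c}\in (0,Q/M)$, and there are two cases.

If $\mu <\mu _{c}$, then $\Delta >0$ and all our assumptions hold. The SPP
exists by (\ref{spp}), and the maximal yield is $\Delta $ by (\ref{yield}) and
(\ref{spp}).

If $\mu \geq \mu _{c}$, which includes all $\mu \geq 1$, every particle obeys
(\ref{adm}) with $\mu $ replaced by $\mu _{c}$. We apply (\ref{below}) with
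this replacement. Then $\varphi _{\ast }=\mu _{c}$, and
\begin{equation}
\sum_{\text{out}}(E-\mu _{c}q)\leq E_{\text{in}}-\mu _{c}q_{\text{in}}\leq
2E_{\text{in}},  \label{nogo}
\end{equation}
where $E_{\text{in}}$ and $q_{\text{in}}$ are the incoming totals. All terms
on the left are nonnegative. Thus each escaping particle has
$E\leq 2E_{\text{in}}+\mu _{c}|q|$, and the SPP with bounded charges is
impossible. If $q_{\text{in}}=0$, neutral particles cannot even carry away
more energy than was sent in.

Finally, $M/Q=(\varphi _{+}^{-1}+\varphi _{+})/2$ and
$s=(\varphi _{+}^{-1}-\varphi _{+})/2$, so
\begin{equation}
2\varphi _{+}\Delta =(\nu +1)\varphi _{+}^{2}-2\mu \varphi _{+}-(\nu -1).
\end{equation}
We have $\nu ^{2}-1+\mu ^{2}=4\mu ^{2}/w^{2}$ and $\nu +1=(2+w-w^{2})/w$. The
only positive root of this quadratic is therefore
$\mu (2+w)/(2+w-w^{2})$. So $\Delta >0$ is equivalent to (\ref{main}), which
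completes the proof of the main result.

One can also find how the efficiency diverges below the threshold. Let
$\mu <Q/M$, $\mu N(r_{h})\leq \varphi _{\ast }<\mu $ and $q_{\text{in}}=0$.
Escaping particles have $q\leq E/\mu $, so (\ref{below}) gives for the total
escaping energy
\begin{equation}
\frac{E_{\text{out}}}{E_{\text{in}}}\leq \frac{\mu }{\mu -\varphi _{\ast }}.
\label{eff}
\end{equation}
This bound is sharp. In the cycle of Sec. \ref{sec:cycle} we now have
$\Gamma <0$. Let each outer reaction absorb an extra photon from infinity,
with energy $\omega _{3}=p-\Gamma $. Then (\ref{en}) and (\ref{mom}) become
\begin{equation}
\omega _{1}+\omega _{2}=p,\qquad 2Jp=D-\omega _{3}-p+2\omega _{2}.
\end{equation}
By (\ref{D}), $D>\omega _{3}+p$ for large $K$ and $R$ and for $r_{c}$ near
$r_{K}$. So there is again a solution with $J\geq 1$ and
$0\leq \omega _{2}<p$. In the same limit as before, each cycle consumes
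$\omega _{3}\rightarrow e(\mu -\varphi _{\ast })$ and emits a positron with
energy $eV(R)\rightarrow e\mu $. The fixed cost of the initial state,
including particles added to make it neutral, drops out after many cycles.

\section{Comparison with other black holes}

\emph{Extremal limit and the area law.} By (\ref{star}),
$\varphi _{+}-\varphi _{\ast }=(\nu -1)s$. At fixed $\mu <1$ this loss
vanishes in the extremal limit, where $r_{h}\rightarrow r_{+}$. For a
nonextremal black hole it is positive and makes the discharge irreversible.

Indeed, let $\Delta \geq 0$ and let every final particle escape or be
absorbed. For the absorbed ones we take $H$ at $r<r_{h}$, where it is
nonnegative. Then (\ref{sum}) gives for the changes of the black hole mass and
charge
\begin{equation}
\delta M\geq \varphi _{\ast }\,\delta Q.  \label{law}
\end{equation}
For $\delta Q<0$ this is stronger than the Christodoulou-Ruffini inequality
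$\delta M\geq \varphi _{+}\delta Q$ \cite{cr}. The coefficient is sharp, since
each cycle of Sec. \ref{sec:cycle} contributes $\delta Q=-e$ and
$\delta M=-eW(r_{c})+\omega _{2}\rightarrow -e\varphi _{\ast }$.

From $M=(r_{+}+Q^{2}/r_{+})/2$ we have, to first order,
\begin{equation}
\delta M-\varphi _{\ast }\delta Q=\frac{1-\varphi _{+}^{2}}{2}\left[ \delta
r_{+}+(\nu -1)r_{+}\frac{\delta Q}{Q}\right] .
\end{equation}
Thus (\ref{law}) means that $r_{+}Q^{\nu -1}$ does not decrease. Growth of the
irreducible mass was studied earlier for particular sequences of decays
\cite{hu}. Equation (\ref{law}) gives its exact minimal rate over all cascades
of the stated kind that obey (\ref{adm}).

\emph{Schwarzschild black hole.} Let the Coulomb field be a test field, so
that $N^{2}=1-r_{+}/r$ and
\begin{equation}
\varphi =\varphi _{+}(1-N^{2}).  \label{sch}
\end{equation}
For $\mu <2\varphi _{+}$, condition (\ref{hov}) holds with
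$N(r_{h})=\mu /(2\varphi _{+})$, and
\begin{equation}
\varphi _{\ast }=\varphi _{+}-\frac{3\mu ^{2}}{4\varphi _{+}},\qquad
\Delta =\frac{(2\varphi _{+}-3\mu )(2\varphi _{+}+\mu )}{4\varphi _{+}}.
\label{sch2}
\end{equation}
The arguments (\ref{chk}) and (\ref{nogo}) apply with
$\mu _{c}=2\varphi _{+}/3$. So the SPP with bounded charges exists if and only
if
\begin{equation}
e\varphi _{+}>\frac{3}{2}m_{e}.
\end{equation}
This agrees with (\ref{main}) for small $\mu $. For real electrons it
corresponds to a horizon potential of about $0.77$ MV.

\emph{Magnetized Kerr black hole.} Sections \ref{sec:cycle} and
\ref{sec:init} use only motion along one line. Consider an uncharged Kerr
black hole with $0<a<M$ in Wald's aligned test field of strength $B$
\cite{wald}. The vector potential is
$A_{\alpha }=\frac{B}{2}(\psi _{\alpha }+2a\xi _{\alpha })$, where $\xi $ and
$\psi $ are the temporal and axial Killing vectors.

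By symmetry, a particle moving along the axis stays on it. There the metric is
$-N^{2}dt^{2}+N^{-2}dr^{2}$ with $N^{2}=1-2Mr/(r^{2}+a^{2})$, which increases
for $r>r_{+}$, and $A_{t}=-aBN^{2}$. Up to a constant and a possible
interchange of electrons and positrons, this is (\ref{sch}) with
$\varphi _{+}=a|B|$. By (\ref{sch2}) and (\ref{spp}), the SPP with bounded
charges occurs whenever
\begin{equation}
ea|B|>\frac{3}{2}m_{e}.
\end{equation}
This includes spins $a\leq M/\sqrt{2}$, for which neutral particles extract no
energy \cite{chen}. Here we claim only sufficiency, since motion off the axis
was not considered.

\section{Discussion and conclusions}

The SPP near a nonextremal black hole does not need growing charges. A fixed
set of incoming particles can start a cycle that runs without external walls
and transfers an arbitrarily large energy to one positron or photon. For the
RN black hole this is possible exactly under condition (\ref{main}), and the
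best yield is $\varphi _{\ast }-\mu $ per unit charge.

The horizon is not the best place for the reactions. Between $r_{+}$ and
$r_{h}$, gravity overcomes the electric repulsion for every particle obeying
(\ref{adm}). Identity (\ref{id}) shows that no system of collisions in this
layer improves on releasing the negative charge from rest at its outer
boundary. As a result, there is a range of $Q$ in which superradiance is
allowed but the SPP with bounded charges is not.

As in \cite{rn,nem,src}, the results are kinematic. The scenario is finely
tuned, and we do not estimate its probability. If the bunches consist of
separate elementary particles, their reactions are many-body ones. Mutual
fields of the particles, radiation reaction and backreaction on the background
are neglected, so the growth of $E_{n}$ can be trusted only while $ne\ll Q$
and the total energy involved is small compared with $M$. Within this
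approximation the bounds do not depend on the mechanism of the reactions. It
remains open whether two-body reactions of individual electrons, positrons and
photons reach the same threshold, and what the exact threshold is for the
Kerr-Newman black hole.

\end{document}
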